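\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\da{\downarrow}
\def\nda{\not\downarrow}
\def\A{\mathfrak{A}}
\def\B{\mathfrak{B}}
\def\K{\mathcal{K}}
\def\M{\mathbb{M}}
\def\F{\mathbb{F}}
\def\alg{\mathrm{alg}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tp}{tp}

\title[Simplicity for fields with commuting automorphisms]{A short proof of simplicity for fields with commuting automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hyttinen and Kangas organised fields with commuting automorphisms into abstract elementary classes, called FCA-classes. They proved an independence theorem for nice types and deduced that the monster model is $\aleph_0$-simple in the sense of Buechler and Lessmann. We give a short proof of both results. The three types are amalgamated by one tensor product, without lifting the distinguished automorphisms to algebraic closures. Simplicity then follows by induction along a finite sequence, because existential formulae satisfy compactness in the monster model. An example shows that the niceness hypothesis cannot be omitted.
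\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
To equip a field with commuting automorphisms $\sigma_1,\ldots,\sigma_n$ is to give an action of $G=\mathbb{Z}^n$ on it, and we call the result a \emph{$G$-field}. For $n=1$, the existentially closed $G$-fields are the models of ACFA \cite{mac}. Z.~Chatzidakis and E.~Hrushovski \cite{ChHr} showed that these are supersimple, with forking given by algebraic dependence. For $n=2$ there is no model companion, by an argument of Hrushovski recorded in \cite{kikyo}; see \cite{yan} for the situation with other groups. The underlying difficulty is that commuting automorphisms need not have commuting extensions to the algebraic closure.

T.~Hyttinen and K.~Kangas \cite{HK} therefore worked in abstract elementary classes (AECs) of algebraically maximal $G$-fields, which they named FCA-classes. Their main results are an independence theorem for three types, one of which is \emph{nice} \cite[Theorem 4.7]{HK}, and the $\aleph_0$-simplicity of the monster model in the sense of S.~Buechler and O.~Lessmann \cite{bl}, which is \cite[Corollary 5.10]{HK}. We prove both, for every FCA-class, as Theorem \ref{ind} and Corollary \ref{simple}. No result of \cite{HK} is assumed.

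The proof of the independence theorem in \cite{HK} lifts each $\sigma_i$ to the algebraic closures of three fields, arranges that the lifts agree on the overlaps, and then runs the proof for ACFA. We make no such lifts. We show that the compositum of two sides of the triangle is a regular extension of the field generated by the endpoints of the third side (Lemma \ref{key}). The third side can then be attached by a tensor product, on which $G$ acts diagonally.

The passage to simplicity in \cite{HK} is designed to avoid compactness. But compactness holds for existential formulae, and these determine types (Lemma \ref{compact}). This one lemma takes the place of the analysis of multiuniversal classes in \cite[Section 2]{HK}, as far as the main results need it. It also reduces non-dividing to an induction on a natural number, so that the Skolem functions, the chain of models and the transfinite doubling argument of \cite[Lemmas 5.6--5.8]{HK} are not needed. For local character we use Dickson's lemma instead of the basis theorem for perfect difference ideals. Besides this and the usual construction of a monster model, we quote only textbook facts on regular extensions and on extracting indiscernibles (Facts \ref{regular} and \ref{ER}).

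Several ideas are borrowed. The framework, the notion of niceness, and the observation that an initial segment of an indiscernible sequence produces nice types come from \cite{HK}. Moving one vertex of the triangle into the base is the device behind \cite[Remark 1.9]{ChHr}. Related amalgamation arguments were given by Chatzidakis \cite{cha} for PAC fields, and by D.~Hoffmann \cite{hof} for group actions that admit a model companion. Compactness for existential formulae is basic in A.~Pillay's work \cite{pi} and in positive logic \cite{kam}. The comparison of independence with dividing follows B.~Kim and Pillay \cite[Theorem 4.2]{KP}, and the argument with leaders is adapted from Ritt--Kolchin theory \cite{kol}.

Section 2 sets up the class and its types. Section 3 contains the independence theorem, followed by an example which shows that niceness is needed over arbitrary members of the class; this concerns the first open question in \cite{HK}. Section 4 proves simplicity.

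For a subset $X$ of a field, $\langle X\rangle$ is the subfield it generates and $X^{\alg}$ is the algebraic closure of $\langle X\rangle$. Juxtaposition denotes the union of sets or tuples, and the compositum of fields. Embeddings and automorphisms commute with $G$ unless they are called \emph{field} embeddings or \emph{field} automorphisms.

\section{The AEC framework}

\noindent
We use the language of fields, including inversion, with symbols for the $\sigma_i$ and their inverses. Substructures are thus $G$-subfields. Recall that a field extension $L/K$ is \emph{regular} if $L$ is linearly disjoint from $K^{\alg}$ over $K$.

\begin{fact}[{\cite[Chapter VIII, \S\S3--4]{lang}}]\label{regular}
Let $L$ and $L'$ be field extensions of $K$.
\begin{enumerate}[(i)]
\item If $K$ is perfect and relatively algebraically closed in $L$, then $L/K$ is regular.
\item If $L/K$ is regular, then $L\otimes_K L'$ is a domain. If moreover $L$ and $L'$ are algebraically independent over $K$ in a common extension, then they are linearly disjoint over $K$.
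\item If $L$ and $L'$ are linearly disjoint over $K$, and $E$ is a field with $K\subseteq E\subseteq L$, then $L\cap EL'=E$.
\end{enumerate}
\end{fact}

Suppose $L$ and $L'$ are $G$-field extensions of $K$ and $L/K$ is regular. We write $L*_KL'$ for the fraction field of $L\otimes_KL'$ with the diagonal action. It is a $G$-field in which $L$ and $L'$ are linearly disjoint over $K$.

A $G$-field is \emph{algebraically maximal} if it is relatively algebraically closed in all its $G$-field extensions, or equivalently if it has no proper algebraic $G$-field extension. By Zorn's lemma, every $G$-field has an algebraic extension that is algebraically maximal.

\begin{lemma}\label{maximal}
Let $M$ be algebraically maximal. Then $M$ is perfect, so all its $G$-field extensions are regular. Every relatively algebraically closed $G$-subfield $K$ of $M$ is algebraically maximal.
\end{lemma}

\begin{proof}
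The action extends uniquely to the perfect closure of $M$, so $M$ is perfect. Hence $K$ is perfect and $M/K$ is regular. If $K'$ is an algebraic $G$-field extension of $K$, then $M*_KK'$ is algebraic over $M$ and so equals $M$. Linear disjointness gives $K'=K$.
\end{proof}

\begin{definition}
Let $\A_0$ be the relative algebraic closure of the prime field in some algebraically maximal $G$-field. The associated \emph{FCA-class} $\K$ consists of the algebraically maximal $G$-fields containing a copy of $\A_0$, ordered by inclusion.
\end{definition}

Unions of chains preserve algebraic maximality, so by Lemma \ref{maximal} the class $\K$ is an AEC containing $\A_0$. An algebraically maximal extension of $L*_KL'$ amalgamates $L,L'\in\K$ over $K\in\K$, and the case $K=\A_0$ gives joint embedding. Hence $\K$ has a monster model $\M$ \cite[Chapter 8]{baldwin}: every member of $\K$ of size less than $\kappa$ embeds in $\M$, and isomorphisms between such members lying in $\M$ extend to automorphisms of $\M$. As usual, $\kappa$ is as large as we please; $\kappa=\beth_\kappa$ is enough. \emph{Small} means of size less than $\kappa$. Parameter sets, tuples and sequences are small and are taken from $\M$. We put $\F=\M^{\alg}$, regarded as a pure field.

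Let $\cl(A)$ be the relative algebraic closure of $\langle GA\rangle$ in $\M$, where $GA$ is the union of the orbits of the elements of $A$. (This is $acl_\sigma(A)$ in \cite{HK}.) Call $A$ \emph{closed} if $A=\cl(A)$. By Lemma \ref{maximal}, the closed sets are the small members of $\K$ inside $\M$, and $\M$ is regular over each of them. For closed $\A$ we have:
\begin{enumerate}
\item[(M1)] every embedding $\A\to\M$ extends to an automorphism of $\M$;
\item[(M2)] every small $G$-field extension of $\A$ embeds in $\M$ over $\A$.
\end{enumerate}
Indeed, the image in (M1) is again in $\K$. For (M2), enlarge the extension to a small member of $\K$, embed it in $\M$, and correct the embedding on $\A$ by (M1).

The \emph{type} $\tp(a/C)$ consists of the existential formulae over $C$, and their negations, that hold of $a$ in $\M$. All our types are of this form. We write $a\equiv_Cb$ for $\tp(a/C)=\tp(b/C)$.

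\begin{lemma}\label{compact}
\leavevmode
\begin{enumerate}[(i)]
\item A small set of existential formulae over $\M$ that is finitely satisfiable in $\M$ is realised in $\M$.
\item If $b$ satisfies every existential formula over $C$ that $a$ satisfies, then an automorphism of $\M$ over $C$ sends $a$ to $b$. In particular, $a\equiv_Cb$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\A$ be a closed set containing the parameters, and realise the formulae in an elementary extension of $\M$. The realisation and witnesses for the quantifiers generate a small $G$-field over $\A$. Apply (M2).

(ii) Let $e$ enumerate $\cl(Ca)$, and let $\Delta(x,y)$ be the quantifier free type of $(a,e)$ over $C$. By hypothesis $\Delta(b,y)$ is finitely satisfiable, so it is realised by (i). A realisation gives an embedding $\cl(Ca)\to\M$ over $C$ sending $a$ to $b$. Apply (M1).
\end{proof}

Thus our types are the Galois types, and $\M$ is homogeneous: two tuples are conjugate as soon as their corresponding finite subtuples are. Moreover, \emph{a small union of types is realised in $\M$ whenever it is finitely satisfiable}, since by (ii) it suffices to realise the existential formulae in it. We refer to this as compactness.

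\section{Independence}

\begin{definition}
We write $A\da_CB$ if the fields $\cl(AC)$ and $\cl(BC)$ are algebraically independent over $\cl(C)$.
\end{definition}

Equivalently, $GA$ and $GB$ are algebraically independent over $\langle GC\rangle$. So $\da$ is preserved by embeddings of $G$-subfields. From algebraic independence it inherits symmetry, finite character, and transitivity in the form
\[
A\da_CBD\quad\Longleftrightarrow\quad A\da_CD\ \text{ and }\ A\da_{CD}B .
\]

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}[(i)]
\item (Extension) For all $a$, $B$ and $C$, there is $a'\equiv_Ca$ with $a'\da_CB$.
\item (Local character) For every finite tuple $a$ and every $B\subseteq\M$, small or not, there is a finite $C\subseteq B$ with $a\da_CB$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Embed $\cl(Ca)*_{\cl(C)}\cl(CB)$ in $\M$ over its second factor, and let $a'$ be the image of $a$. Then $a'\da_CB$, and $a'\equiv_Ca$ by (M1).

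(ii) Let $a=(a_1,\ldots,a_m)$. The lexicographic order on $J=\mathbb{N}^n\times\{1,\ldots,m\}$ is a well-ordering preserved by the translations by $\mathbb{N}^n$. For $u=(\nu,j)\in J$, put $a_u=\sigma_1^{\nu_1}\cdots\sigma_n^{\nu_n}(a_j)$. Call $u$ a \emph{leader} over a $G$-subfield $K$ if $a_u$ is algebraic over $K(a_v:v<u)$. Translates of leaders are leaders, and the $a_u$ for which $u$ is not a leader form a transcendence basis of $K(a_u:u\in J)$ over $K$.

By Dickson's lemma, any subset of $\mathbb{N}^n$ has finitely many minimal elements in the product order. So the leaders over $\cl(B)$ are the translates of finitely many of them, and these are already leaders over $\cl(C)$ for some finite $C\subseteq B$. Then $\cl(C)$ and $\cl(B)$ have the same leaders, so $\{a_u:u\in J\}$ is algebraically independent from $\cl(B)$ over $\cl(C)$. Any finite subset of $Ga$ is moved into $\{a_u:u\in J\}$ by some element of $G$, and $G$ preserves both fields. Hence $a\da_CB$.
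\end{proof}

\begin{definition}
Let $\A$ be closed. The type $\tp(a,b/\A)$ is \emph{independent} if $a\da_\A b$. It is \emph{nice} if, for all finite $X\subseteq\cl(\A a)$ and $Y\subseteq\cl(\A ab)$, some field automorphism $f$ of $\F$ fixes $X^{\alg}$ pointwise and satisfies
\[
f(Y)\subseteq\cl(\A a),\qquad f\big(Y\cap\cl(\A b)\big)\subseteq\A .
\]
\end{definition}

This does not depend on the realisation $(a,b)$, since automorphisms of $\M$ extend to field automorphisms of $\F$. In \cite{HK} nice types are also required to be independent; we will not need that.

Given $\A$ and tuples $a_1,a_2,a_3$, we write $\A_i=\cl(\A a_i)$ and $\B_{ij}=\cl(\A a_ia_j)$. Note that $\B_{ij}$ is algebraic over $\A_i\A_j$.

\begin{lemma}\label{key}
If $\tp(a_1,a_2/\A)$ is nice and $a_3\da_\A a_1a_2$, then $\B_{12}\B_{23}$ is a regular extension of $\A_1\A_3$.
\end{lemma}

\begin{proof}
A compositum of perfect fields is perfect. So it is enough to show that any $c\in\B_{12}\B_{23}$ algebraic over $\A_1\A_3$ lies in $\A_1\A_3$. Choose finite sets $X\subseteq\A_1$, $W\subseteq\A_3$, $Y\subseteq\B_{12}$ and $Z\subseteq\B_{23}$ with
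\[
c\in(X\cup W)^{\alg},\qquad c\in\langle Y\cup Z\rangle,\qquad Z\subseteq\big((Y\cap\A_2)\cup W\big)^{\alg}.
\]
By independence, $W$ has the same transcendence degree over $\A_1$ as over $\B_{12}$. After enlarging $X$, it has this transcendence degree over $\langle X\rangle$ too. Put $k=X^{\alg}$ and $k'=(X\cup W)^{\alg}$. Then $k'$ and $k\B_{12}$ are algebraically independent over the algebraically closed field $k$, and hence linearly disjoint over it.

Let $f$ be given by niceness for $X$ and $Y$. Both $k(Y)$ and $k(f(Y))$ lie in $k\B_{12}$. Therefore the restriction of $f$ to $k(Y)$ and the identity of $k'$ combine to a field isomorphism $k'(Y)\to k'(f(Y))$. Extend it to a field embedding $g:k'(Y)^{\alg}\to\F$. Then
\[
g(c)=c,\qquad g(Y)\subseteq\A_1,\qquad g(Z)\subseteq(\A\cup W)^{\alg}\subseteq\A_3^{\alg},
\]
so $c\in\A_1\cdot\A_3^{\alg}$. Finally, $\M$ is linearly disjoint from $\A_3^{\alg}$ over $\A_3$, so Fact \ref{regular}(iii) gives $\M\cap(\A_1\cdot\A_3^{\alg})=\A_1\A_3$.
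\end{proof}

\begin{theorem}\label{ind}
Let $\A$ be closed, and let $p_{12}(x_1,x_2)$, $p_{13}(x_1,x_3)$ and $p_{23}(x_2,x_3)$ be types over $\A$, in possibly infinite tuples of variables, any two of which agree on their common variables. Suppose that $p_{12}$ is nice and that $p_{13}$ and $p_{23}$ are independent. Then $p_{12}\cup p_{13}\cup p_{23}$ has a realisation $(a_1,a_2,a_3)$ with $a_3\da_\A a_1a_2$. In particular, if $p_{12}$ is also independent, then $a_1,a_2,a_3$ are independent over $\A$.
\end{theorem}

\begin{proof}
Choose $(a_1,a_2)\models p_{12}$, and then $a_3$ and $a_3'$ with $(a_2,a_3)\models p_{23}$ and $(a_1,a_3')\models p_{13}$. By extension we may assume $a_3\da_{\A a_2}a_1$, so that $a_3\da_\A a_1a_2$. Put $\A_3'=\cl(\A a_3')$ and $\B_{13}'=\cl(\A a_1a_3')$.

Since $a_3'\equiv_\A a_3$, there is an isomorphism $\A_3'\to\A_3$ over $\A$ sending $a_3'$ to $a_3$. Both fields are linearly disjoint from $\A_1$ over $\A$, so it extends to an isomorphism $\A_1\A_3'\to\A_1\A_3$ over $\A_1$. We use this to regard $\B_{13}'$ as an extension of $\A_1\A_3$. By Lemma \ref{key} we can form the $G$-field
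\[
(\B_{12}\B_{23})*_{\A_1\A_3}\B_{13}' ,
\]
in which $a_3'$ is identified with $a_3$. Let $e$ embed it in $\M$ over $\A$. By (M1), the restrictions of $e$ to $\B_{12}$, $\B_{23}$ and $\B_{13}'$ each extend to an automorphism of $\M$. Hence $(e(a_1),e(a_2),e(a_3))$ realises all three types, and $e(a_3)\da_\A e(a_1)e(a_2)$ because embeddings preserve independence.
\end{proof}

The following example is not used later. It shows that the theorem is false without niceness, even when all three types are independent.

\begin{example}\label{sign}
Let $n=2$, write $\sigma,\tau$ for the two automorphisms, and let $\A=\A_0=\mathbb{Q}^{\alg}$ with the trivial action. Make the rational function field $\A(t,u)$ a $G$-field by
\[
\sigma(t)=t,\quad\sigma(u)=t^2u,\qquad\tau(t)=-t,\quad\tau(u)=u,
\]
and embed it in $\M$ over $\A$. The element $u$ is not a square in $\M$. Indeed, $r^2=u$ would give $\sigma(r)=\pm tr$ and $\tau(r)=\pm r$, whence $\tau\sigma(r)=-\sigma\tau(r)$.

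Let $a_i=(t_i,u_i)$, for $i=1,2$, be independent realisations of $q=\tp(t,u/\A)$. The fields $\A_1^{\alg}$ and $\A_2^{\alg}$ are linearly disjoint over $\A$, so $u_1$ is not a square in $\A_1\cdot\A_2^{\alg}$ by Fact \ref{regular}(iii). Hence $u_1u_2$ is not a square in $\A_1\A_2$. Adjoin $s$ with $s^2=u_1u_2$, and put $\sigma(s)=-t_1t_2s$ and $\tau(s)=s$. These extensions commute. Embed the resulting $G$-field in $\M$ over $\A$, and let $p$ be the type over $\A$ of the image of $(a_1,a_2)$. It is independent, and by (M1) both its restrictions are $q$.

Suppose $(t_i,u_i)_{i=1,2,3}$ realised $p(x_1,x_2)\cup p(x_1,x_3)\cup p(x_2,x_3)$. There would be $s_{ij}$ with $s_{ij}^2=u_iu_j$ and $\sigma(s_{ij})=-t_it_js_{ij}$. Then $s_{12}s_{13}s_{23}=\pm u_1u_2u_3$. But $\sigma$ multiplies the left side by $-(t_1t_2t_3)^2$ and the right side by $(t_1t_2t_3)^2$, a contradiction.
\end{example}

\section{Simplicity}

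\noindent
We use the definitions of \cite{bl} in the form given in \cite[Section 5]{HK}. Sequences consist of finite tuples of a fixed length and are indexed by ordinals. A sequence is \emph{$C$-indiscernible} if any two of its finite subsequences of equal length have the same type over $C$.

\begin{definition}
A type $p(x,b)$ \emph{divides} over $C$ if $\bigcup_ip(x,b_i)$ has no realisation in $\M$ for some infinite $C$-indiscernible sequence $(b_i)$ with $b_0\equiv_Cb$. A set $A$ is \emph{$\aleph_0$-free} from $B$ over $C$ if $\tp(a/b)$ does not divide over $C$ for any finite tuples $a\in A$ and $b\in BC$.
\end{definition}

\begin{definition}\label{blsimple}
The model $\M$ is \emph{$\aleph_0$-simple} if the following hold.
\begin{enumerate}[(a)]
\item For every finite tuple $a$ and every $B$, there is a finite $C\subseteq B$ such that $a$ is $\aleph_0$-free from $B$ over $C$.
\item Suppose $C\subseteq B\cap D$, the tuple $a$ is $\aleph_0$-free from $B$ over $C$, and $\tp(a/B)$ has infinitely many realisations. Then some $a'\equiv_Ba$ is $\aleph_0$-free from $D$ over $C$.
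\end{enumerate}
\end{definition}

We recall the standard first order consequence of the Erd\H{o}s--Rado theorem. Put $\lambda(C)=\beth_{(2^{|C|+\aleph_0})^+}$.

\begin{fact}[{\cite[Lemma 7.2.12]{TZ}}]\label{ER}
Let $N$ be a structure in a countable language, let $C\subseteq N$, and let $I$ be a sequence in $N$ of length $\lambda(C)$. Some elementary extension of $N$ contains a sequence $(c_i)_{i<\omega}$, indiscernible over $C$ in the first order sense, such that each $(c_0,\ldots,c_{k-1})$ has the same first order type over $C$ as some subsequence of $I$.
\end{fact}

Say that a sequence is \emph{based on} $I$ over $C$ if each of its finite subsequences has the same type over $C$ as a subsequence of $I$.

\begin{lemma}\label{indisc}
\leavevmode
\begin{enumerate}[(i)]
\item Suppose $I$ has length $\lambda(C)$, or is infinite and $C$-indiscernible. For every small ordinal $\alpha$ there is a $C$-indiscernible sequence of length $\alpha$ based on $I$ over $C$.
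\item An infinite $C$-indiscernible sequence $I$ is $\cl(C)$-indiscernible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $(c_i)_{i<\omega}$ from Fact \ref{ER} in the first case, and the first $\omega$ terms of $I$ in the second. Let $r_k$ be the set of existential formulae over $C$ true of $(c_0,\ldots,c_{k-1})$. The union of the sets $r_k(y_{i_1},\ldots,y_{i_k})$, for $k<\omega$ and $i_1<\cdots<i_k<\alpha$, is finitely satisfiable in an elementary extension of $\M$, and hence in $\M$. By Lemma \ref{compact} it has a realisation, all of whose $k$-term subsequences have the type of one and the same subsequence of $I$.

(ii) Use (i) over $C$ to stretch $I$ to length $\lambda(\cl(C))$. Use it again, over $\cl(C)$, to obtain a $\cl(C)$-indiscernible sequence $I'$ of the same length as $I$. Then $I'\equiv_CI$, and an automorphism over $C$ sending $I'$ to $I$ maps $\cl(C)$ onto itself.
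\end{proof}

\begin{lemma}\label{nice}
Let $c_0,c_1,\ldots,d_0,d_1,\ldots$ be a $C$-indiscernible sequence of length $\omega+\omega$, and let $\A=\cl(Cc_{<\omega})$. Then $\tp(d_m,d_{<m}/\A)$ is nice for every $m\ge1$.
\end{lemma}

\begin{proof}
Let $X\subseteq\cl(\A d_m)$ and $Y\subseteq\cl(\A d_{\le m})$ be finite. For large enough $k$,
\[
X\subseteq E:=\cl(Cc_{<k}d_m),\qquad Y\subseteq\cl(Ed_{<m}),\qquad Y\cap\cl(\A d_{<m})\subseteq\cl(Cc_{<k}d_{<m}).
\]
The sequence $c_k,c_{k+1},\ldots,d_0,\ldots,d_{m-1}$ is indiscernible over $Cc_{<k}d_m$, and so over $E$ by Lemma \ref{indisc}(ii). Take an automorphism $f$ of $\M$ over $E$ with $f(d_i)=c_{k+i}$ for $i<m$. Then $f(Y)\subseteq\cl(\A d_m)$ and $f(Y\cap\cl(\A d_{<m}))\subseteq\A$. As $\M$ and $E^{\alg}$ are linearly disjoint over $E$, the map $f$ extends to a field automorphism of $\F$ fixing $E^{\alg}$ pointwise.
\end{proof}

\begin{theorem}\label{dividing}
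We have $A\da_CB$ if and only if $A$ is $\aleph_0$-free from $B$ over $C$.
\end{theorem}

\begin{proof}
Suppose $A\da_CB$. Take finite tuples $a\in A$ and $b\in BC$, put $p(x,y)=\tp(a,b/C)$, and let $(b_i)$ be an infinite $C$-indiscernible sequence with $b_0\equiv_Cb$. We must realise $\bigcup_ip(x,b_i)$. Let $c_0,c_1,\ldots,d_0,d_1,\ldots$ be a $C$-indiscernible sequence of length $\omega+\omega$ based on $(b_i)$ over $C$. By compactness, it is enough to realise $\bigcup_{i<m}p(x,d_i)$ for each $m\geq1$.

Put $\A=\cl(Cc_{<\omega})$. By Lemma \ref{indisc}(ii), all the $d_i$ have the same type over $\A$. By extension, choose $e_1\models p(x,d_0)$ with $e_1\da_{Cd_0}\A$. Since $e_1\da_Cd_0$, transitivity gives $e_1\da_\A d_0$. We find by induction tuples $e_m$ such that
\[
e_m\da_\A d_{<m}\qquad\text{and}\qquad e_md_i\equiv_\A e_1d_0\ \text{ for all } i<m .
\]
Given $e_m$, apply Theorem \ref{ind} to
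\[
p_{12}=\tp(d_m,d_{<m}/\A),\qquad p_{13}=\tp(d_0,e_1/\A),\qquad p_{23}=\tp(d_{<m},e_m/\A).
\]
These agree on their common variables, the last two are independent, and the first is nice by Lemma \ref{nice}. After an automorphism over $\A$, the realisation has the form $(d_m,d_{<m},e_{m+1})$. This completes the induction, and $e_m$ realises $\bigcup_{i<m}p(x,d_i)$.

Conversely, suppose $A\nda_CB$. Choose finite tuples $a\in A$ and $b\in B$ with $a\nda_Cb$, and put $p(x,y)=\tp(a,b/C)$. By extension, there is a sequence of length $\lambda(C)$ with $b_i\equiv_Cb$ and $b_i\da_Cb_{<i}$ for all $i$. By Lemma \ref{indisc}(i), we may replace it by a $C$-indiscernible sequence $(b_i)_{i<\omega}$ with the same two properties.

If $a'$ realised $\bigcup_ip(x,b_i)$, local character would give $a'\da_{Cb_{<k}}b_k$ for some $k$. Together with $b_k\da_Cb_{<k}$, symmetry and transitivity would yield $a'\da_Cb_k$, contrary to $a'b_k\equiv_Cab$. So the union is not realised. By compactness, some finite part of it is not realised; let $c$ list the elements of $C$ occurring in that part. The sequence $(b_ic)_{i<\omega}$ shows that $\tp(a/bc)$ divides over $C$.
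\end{proof}

\begin{corollary}\label{simple}
The monster model of any FCA-class is $\aleph_0$-simple.
\end{corollary}

\begin{proof}
By Theorem \ref{dividing}, we may replace $\aleph_0$-freeness by $\da$ in Definition \ref{blsimple}. Then (a) is Lemma \ref{basic}(ii). For (b), choose $a'\equiv_Ba$ with $a'\da_BD$. Since $a'\da_CB$, transitivity gives $a'\da_CD$.
\end{proof}

\medskip
\noindent
\textbf{Open question}

\smallskip
\noindent
The base in Example \ref{sign} belongs to $\K$ but is not existentially closed. Does Theorem \ref{ind} hold for any three compatible independent types when $\A$ is existentially closed?

\begin{thebibliography}{99}

\bibitem{baldwin} J. T. Baldwin, \emph{Categoricity}, University Lecture Series 50, American Mathematical Society, 2009.

\bibitem{bl} S. Buechler and O. Lessmann, Simple homogeneous models, \emph{J. Amer. Math. Soc.} 16 (2003), 91--121.

\bibitem{cha} Z. Chatzidakis, Amalgamation of types in pseudo-algebraically closed fields and applications, \emph{J. Math. Log.} 19 (2019); arXiv:1704.08132.

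\bibitem{ChHr} Z. Chatzidakis and E. Hrushovski, Model theory of difference fields, \emph{Trans. Amer. Math. Soc.} 351 (1999), 2997--3071.

\bibitem{hof} D. M. Hoffmann, Model theoretic dynamics in Galois fashion, \emph{Ann. Pure Appl. Logic} 170 (2019); arXiv:1703.01376.

\bibitem{HK} T. Hyttinen and K. Kangas, An AEC framework for fields with commuting automorphisms, arXiv:1904.10828.

\bibitem{kam} M. Kamsma, Positive logic: an introduction for model theorists, arXiv:2511.10167.

\bibitem{kikyo} H. Kikyo, On generic predicates and automorphisms, \emph{RIMS K\^oky\^uroku} 1390 (2004), 1--8.

\bibitem{KP} B. Kim and A. Pillay, Simple theories, \emph{Ann. Pure Appl. Logic} 88 (1997), 149--164.

\bibitem{kol} E. R. Kolchin, \emph{Differential Algebra and Algebraic Groups}, Academic Press, 1973.

\bibitem{lang} S. Lang, \emph{Algebra}, revised third edition, Graduate Texts in Mathematics 211, Springer, 2002.

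\bibitem{mac} A. Macintyre, Generic automorphisms of fields, \emph{Ann. Pure Appl. Logic} 88 (1997), 165--180.

\bibitem{pi} A. Pillay, Forking in the category of existentially closed structures, \emph{Quaderni di Matematica} 6 (2000), 23--42.

\bibitem{TZ} K. Tent and M. Ziegler, \emph{A Course in Model Theory}, Lecture Notes in Logic 40, Cambridge University Press, 2012.

\bibitem{yan} M. Yanagawa, A dichotomy for $*$-saturated pseudo-existentially closed $G$-fields, arXiv:2612.38868.

\end{thebibliography}

\end{document}
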